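\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\begin{document}
\title{Server Order and Optimal Work Allocation in Production Lines with Blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs pass through a line of single-server stations separated by equal
finite buffers. Service times are independent and gamma distributed
with a common shape. A classical design rule places the two slowest
servers at the two ends. Does it always maximize throughput? We show
that it does not. For every buffer size, every shape and every \(k\),
there are servers for which each optimal order keeps all of the \(k\)
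slowest away from the ends. This includes exponential service. The
examples rest on an asymptotic formula for the cycle time of a line
with well separated bottlenecks. When a fixed amount of work can
instead be divided freely, the optimal allocation is unique and
symmetric. With three or more stations and either exponential service
or Erlang service without buffers, each end station receives strictly
more work than its neighbor. A balanced line is then never optimal.
In these cases the bowl conjecture of Hillier and Boling follows for
three and four stations.
\end{abstract}

\section{Introduction}\label{sec:intro}
A station in a production line loses time when no job has reached it
and when its finished job has nowhere to go. The first station escapes
the former loss and the last station escapes the latter. The two ends
therefore look like the best places for slow work. A designer can act
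on this in two ways. If the servers are given, the slowest ones can be
moved to the ends. If work can be shifted between stations, the ends
can be given more of it.

We consider \(N\) stations in series, an unlimited supply of jobs and a
common finite buffer size. All service times are rescalings of one
gamma law, so a server with a larger mean is also slower in the
likelihood-ratio order. The objective is the long-run throughput.
Must an optimal order put the slowest servers at the ends, and can an
equal division of work ever be optimal?

Theorem~\ref{thm:order} answers the first question negatively. For any
\(k\) and all sufficiently large \(N\), there are servers whose optimal
orders all assign the ends to the \((k+1)\)th and \((k+2)\)th slowest.
Even the single slowest server can thus be forced into the interior.
The reason is that fast neighbors protect a bottleneck, and fast
servers may be scarce. In our examples a very slow server needs two
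of them in the interior and one at an end. A slightly less slow server
needs two in the interior and none at an end. The end position saves
more when it goes to the second server.

Theorem~\ref{thm:bowl} concerns the second question. For exponential
service and any buffer size, equal work is optimal only when
\(N\le2\). In every longer line the unique optimum gives each end
strictly more than its neighbor. The same is true for Erlang service
without buffers. We do not prove that the optimal workloads continue
to decrease toward the center when \(N\ge5\).

\subsection{Related work}
With infinite buffers, the order of exponential servers has no effect
on the departure process \cite{Weber,TW}. With finite buffers,
throughput is unchanged by reversing the line \cite{YS,Muth}, but
other permutations matter. Huang and Weiss \cite{HW} and Shanthikumar,
Yamazaki and Sakasegawa \cite{SYS} show for lines without buffers that
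the slower of the first two servers should come first, and the slower
of the last two should come last. Cheng and Zhu \cite{CZ} allow buffers
elsewhere in the line and more general blocking. For exponential
service, Ding and Greenberg \cite{DG} prove the comparison of the last
two stations with finite buffers.

Yamazaki, Sakasegawa and Shanthikumar \cite{YSS} propose the stronger
rule that the two worst servers be placed first and last. They support
it with optimality results for short lines without buffers. We know of
no earlier proof or counterexample for lines of general length.
Theorem~\ref{thm:order} is consistent with the adjacent comparisons
above and shows that they do not extend to this rule.

Hillier and Boling \cite{HB66} found numerically that short exponential
lines gain throughput when interior stations receive less work. They
later conjectured, for Erlang lines with equal buffers, that the
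optimal workloads are symmetric and decrease from the ends to the
center \cite{HB79}. Convexity of the cycle time and reversibility show
that a symmetric optimum exists \cite{SAP}. Neither this fact nor a
weak comparison of adjacent servers excludes the balanced line.
We add strict convexity and show that the adjacent comparison is
strict to first order. The weak inequalities underlying
Proposition~\ref{prop:swap} are those of \cite{HW,SYS,DG}. Its proof
uses the likelihood-ratio interchange of \cite{HW} and a transfer of
unused services familiar from interchangeability \cite{TW,OY}.

The representation of departure times by heaviest paths is classical;
see \cite{Muth,Martin}. We use it in both parts of the paper.

\section{Line and throughput criterion}\label{sec:model}
Fix an integer \(b\ge1\) and a real \(a>0\). There are \(b-1\) waiting
places between consecutive stations, so \(b=1\) means no buffers. The
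line starts empty, with infinitely many jobs in front of station 1.
A finished job occupies its server until there is room downstream.
The service time of job \(n\) at station \(i\) is
\[
 S(i,n)=w_i\,\xi(i,n),
\]
where \(w_i\ge0\) and the \(\xi(i,n)\) are independent gamma variables
with shape \(a\) and mean one. Service is exponential if \(a=1\) and
Erlang if \(a\) is an integer.

Let \(F(i,n)\) and \(D(i,n)\) be the times at which job \(n\) finishes
service at station \(i\) and leaves it. With out-of-range terms set to
zero,
\begin{align*}
 F(i,n)&=S(i,n)+\max\{D(i-1,n),D(i,n-1)\},\\
 D(i,n)&=\max\{F(i,n),D(i+1,n-b)\}.
\end{align*}
Since \(D(i,n-b)\le D(i,n-1)\), eliminating \(D\) gives
\[
 F(i,n)=S(i,n)+\max\Bigl\{F(i-1,n),\ \max_{j\ge0}F(i+j,n-1-jb)\Bigr\}.
\]
Give the vertex \((i,n)\) weight \(S(i,n)\). Then \(F(i,n)\) is the
largest weight of a path from \((1,1)\) to \((i,n)\) with steps
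\begin{equation}
 (i,n)\to(i+1,n),\qquad (i,n)\to(i-j,\,n+1+jb),\quad j\ge0.
 \label{eq:steps}
\end{equation}
Reachability is the partial order in which \((i,n)\preceq(l,m)\) when
\begin{equation}
 l\ge i,\ m\ge n,\qquad\text{or}\qquad l<i,\ m\ge n+1+(i-l)b.
 \label{eq:order}
\end{equation}
The exit time \(C_n(w)\) of job \(n\) is therefore the largest weight of
a chain in \(\{1,\ldots,N\}\times\{1,\ldots,n\}\). Cutting a chain
between two jobs shows that this quantity is subadditive. By the
subadditive ergodic theorem \cite{King68}, the \emph{cycle time}
\[
 \lambda(w)=\lim_{n\to\infty}C_n(w)/n
\]
exists almost surely and in mean, and is deterministic. The
throughput is \(1/\lambda(w)\).

The chain formula makes \(\lambda\) nondecreasing, convex and positively
homogeneous, with \(|\lambda(w)-\lambda(w')|\le\sum_i|w_i-w'_i|\).
Reversing both the stations and the jobs reverses \eqref{eq:order},
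so \(\lambda(w_1,\ldots,w_N)=\lambda(w_N,\ldots,w_1)\). Stations of mean
zero may be omitted from all chains, provided the other stations keep
their positions in \eqref{eq:order}.

\section{Cycle time with separated bottlenecks}\label{sec:local}
In this section a few slow stations have mean close to one, and the
others have mean at most a small number \(\epsilon\). Put \(K=ab+1\) and
\begin{equation}
 h(u,v)=\frac{a^{ab}}{\Gamma(ab+2)}\,
        \E\bigl[\max\{u\xi,v\xi'\}^{K}\bigr],               \label{eq:h}
\end{equation}
where \(\xi,\xi'\) are independent copies of \(\xi(1,1)\). For \(x\ge0\)
and \(u,v\in[0,1]\), a slow station has \emph{type} \((x,u,v)\) if its
mean is \(1+x\epsilon^K\) and its left and right neighbors have means
\(\epsilon u\) and \(\epsilon v\). A missing neighbor counts as having
mean zero.

\begin{theorem}[Separated bottlenecks]\label{thm:local}
Every line containing a station of type \((x,u,v)\) satisfies
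\begin{equation}
 \lambda\ge1+[x+h(u,v)]\epsilon^K-o(\epsilon^K).          \label{eq:lower}
\end{equation}
Conversely, fix \(m\ge2\) types \((x_j,u_j,v_j)\). Consider lines with
\(m\) slow stations of these types, one at each end and any two at
distance at least \(L\), in which every other mean is at most
\(\epsilon\). Let \(\Lambda_L(\epsilon)\) be the supremum of their cycle
times. Then
\begin{equation}
 \limsup_{L\to\infty}\Lambda_L(\epsilon)
 \le1+\max_j[x_j+h(u_j,v_j)]\,\epsilon^K+o(\epsilon^K).   \label{eq:upper}
\end{equation}
The remainders refer to \(\epsilon\downarrow0\) and depend only on
\(a,b\) and the types involved.
\end{theorem}

At this order each bottleneck sees only its two neighbors, and the
worst bottleneck sets the cycle time. The lower bound assumes nothing
about the rest of the line, so it applies to every competing order.

\subsection{The gain from a short detour}
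Let \(i\) be a station of type \((x,u,v)\). A path can travel from
\((i,p)\) to \((i,p+b+1)\) within station \(i\). It can also pass through
\((i+1,p)\) or through \((i-1,p+b+1)\), skipping \(b\) services at \(i\).
The gain from the best of these choices is
\[
 G_i(p)=\Bigl(\max\{S(i-1,p+b+1),S(i+1,p)\}
               -\sum_{r=1}^bS(i,p+r)\Bigr)_+ .
\]
The sum is gamma distributed with shape \(ab\) and rate \(a/w_i\).
Its distribution function at \(t\) is at most \((at)^{ab}/\Gamma(ab+1)\).
The ratio of the two tends to one as \(t\downarrow0\) and \(w_i\to1\).
Integrating from zero to the maximum in \(G_i(p)\) and using dominated
convergence gives
\begin{equation}
 \E G_i(p)=h(u,v)\epsilon^K+o(\epsilon^K).                \label{eq:gain}
\end{equation}

Take the detour at \(p\) whenever \(G_i(p)>0\) and
\(G_i(p+1)=\cdots=G_i(p+b)=0\). The selected indices differ by at least
\(b+1\), so these detours lie on one path. Hence
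\[
 \lambda\ge w_i+\E G_i(p)
   -\sum_{r=1}^b\E\bigl[G_i(p);\,G_i(p+r)>0\bigr].
\]
Fix \(r\), and let \(M\) be the largest of the four neighboring service
times in \(G_i(p)\) and \(G_i(p+r)\). If both gains are positive, then
\(G_i(p)\le M\) and each of \(S(i,p+1),\ldots,S(i,p+b+1)\) is at most
\(M\). These \(b+1\) variables are independent of each other and of \(M\).
The corresponding expectation is thus bounded by a constant times
\(\E M^{1+a(b+1)}=O(\epsilon^{K+a})\). This proves \eqref{eq:lower}.

\subsection{An upper bound over all paths}
Put \(\tau(i,n)=n+bi/2\), and define the \emph{length} of a path to be
twice its increase in \(\tau\). The steps in \eqref{eq:steps} have
lengths \(b\) and \(2+jb\). Each length is a positive integer, at least
as large as the change of station, and at most two kinds of step have
any given length. Counting compositions, at most
\(2\cdot3^{s-1}\le3^s\) paths of length \(s\) leave a given vertex.

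A \emph{link} is a path that starts and ends at slow stations and
visits no slow station in between. Call it a \emph{transfer} if its
endpoints are at different stations. Suppose instead that it goes from
\((i,p)\) to \((i,p+d)\), with \(r\) steps to the right and \(q\) other
steps. Then \(d=q+br\). If \(r=0\), it is the single step to \((i,p+1)\).
If \(q=r=1\), it is one of the two short detours. All other such links
have \(d\ge b+2\), and we call them \emph{long}. A long link has at most
\(d-1\) interior vertices and skips \(d-1\) services at station \(i\).

Let \(G'_i(p)\) be the sum, over long links from \((i,p)\), of the
positive part of the interior weight minus the skipped weight. Let
\(H_i(p)\) be the sum, over transfers from \((i,p)\), of the positive
part of the interior weight minus a quarter of the length. Use
\(z_+\le e^{\theta z}/\theta\) with \(\theta=a/(2\epsilon)\). A service
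time \(S\) of mean at most \(\epsilon\) has \(\E e^{\theta S}\le2^a\), and
one of mean at least one has \(\E e^{-\theta S}\le(2\epsilon)^a\).
Consequently
\begin{align}
 \E G'_i(p)&\le\frac{2\epsilon}{a}\sum_{d\ge b+2}
       9^d(4\epsilon)^{a(d-1)}=O(\epsilon^{K+a}),         \label{eq:long}\\
 \E H_i(p)&\le\frac{2\epsilon}{a}\sum_{s\ge L}
       \bigl(3\cdot2^a e^{-a/(8\epsilon)}\bigr)^s .       \label{eq:transfer}
\end{align}
For small fixed \(\epsilon\), the second bound tends to zero as
\(L\to\infty\).

Choose \(T\) larger than \(w_i+\E G_i(p)\) for every slow station \(i\).
In particular \(T>1\). Set
\[
 Z_i(p)=\sup_{p'\ge p}\sum_{n=p}^{p'}[S(i,n)+G_i(n)-T].
\]
The law of \(Z_i(p)\) depends only on \(a,b,\epsilon,T\) and the type of
\(i\). Summands whose indices agree modulo \(b+1\) are independent and
identically distributed, with negative mean and finite variance.
A random walk with increment mean \(-\delta<0\) and variance
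\(\sigma^2\) has expected supremum at most \(\sigma^2/(2\delta)\)
\cite{King62}. Applying this to each residue class gives
\(\E[Z_i(p)_+]<\infty\).

Any path from \((1,1)\) to \((N,n)\) is a sequence of links, because
both end stations are slow. Its transfers cut it into \emph{runs},
each beginning and ending at one slow station. A run from \((i,p)\) to
\((i,p')\), possibly a single vertex, has weight at most
\[
 \sum_{t=p}^{p'}[S(i,t)+G_i(t)+G'_i(t)]
 \le T(p'-p)+T+Z_i(p)+\sum_{t=p}^{p'}G'_i(t).
\]
A transfer from \((i,p)\) has length \(s\ge L\) and interior weight at
most
\[
 s/4+H_i(p)\le Ts/2-L/4+H_i(p).
\]
There is one more run than there are transfers, and distinct runs
start at distinct vertices. Adding the bounds gives
\begin{align*}
 C_n\le{}&T[\tau(N,n)-\tau(1,1)]+L/4\\
 &+\sum_{i\text{ slow}}\sum_{p=1}^n
   \bigl[(Z_i(p)+T-L/4)_++G'_i(p)+H_i(p)\bigr].
\end{align*}
Take expectations, divide by \(n\), and let \(n\to\infty\). Then let
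\(L\to\infty\). Integrability of \(Z_i(p)_+\), together with
\eqref{eq:long} and \eqref{eq:transfer}, yields
\[
 \limsup_{L\to\infty}\Lambda_L(\epsilon)\le T+m\,O(\epsilon^{K+a}).
\]
Decreasing \(T\) to its infimum and using \eqref{eq:gain} proves
\eqref{eq:upper}, and completes Theorem~\ref{thm:local}.

\section{Where should the slowest servers go?}\label{sec:order}
Suppose now that \(N\) means are given and only their order may be
chosen. An order is optimal if it minimizes \(\lambda\).

\begin{theorem}[The slowest servers can be forced inside]\label{thm:order}
For every \(a>0\) and all integers \(b,k\ge1\), there is an \(N_0\) with
the following property. For each \(N\ge N_0\) there are \(N\) distinct
positive means such that every optimal order has the \((k+1)\)th and
\((k+2)\)th largest at its two ends. In particular, no optimal order
has any of the \(k\) slowest servers at an end.
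\end{theorem}

\begin{proof}
The function \(h\) is symmetric and nondecreasing in each argument.
Write
\[
 h_0=h(0,1),\qquad h_1=h(\tfrac12,\tfrac12),\qquad h_2=h(\tfrac12,1).
\]
Since \(\max\{\xi,\xi'\}^K\le\xi^K+(\xi')^K\) and \(K>1\), we have
\(h_1\le2^{1-K}h_0<h_0\). Since \(\xi/2>\xi'\) with positive probability,
we have \(h_2>h_0\). Put
\[
 x=h_0-h_1>0,\qquad \eta=\min\{x,\,h_2-h_0\}>0.
\]
Take \(k\) servers of mean \(1+x\epsilon^K\), called \(A\)-servers, and
two of mean one, called \(B\)-servers. These are the slow servers. Add
\(2k\) \emph{fast} servers of mean \(\epsilon/2\). The remaining
\(N-3k-2\) servers are \emph{ordinary} and have mean \(\epsilon\).

We first exhibit a good order. Let \(L\ge3\) and \(N\ge(k+1)L+1\). Place
the \(B\)-servers at the ends and space all slow servers at least \(L\)
apart. Give every \(A\)-server two fast neighbors. The types are then
\((0,0,1)\), \((0,1,0)\) and \((x,\frac12,\frac12)\), and \(x+h_1=h_0\). By
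\eqref{eq:upper}, for small \(\epsilon\) and then large \(L\), this order
has
\begin{equation}
 \lambda\le1+(h_0+\eta/3)\epsilon^K.                      \label{eq:good}
\end{equation}
Every optimal order therefore satisfies \eqref{eq:good}. We may take
\(\epsilon\) small enough that the remainder in \eqref{eq:lower} is at
most \(\eta\epsilon^K/3\) for each of the finitely many possible types.

In an optimal order, no two slow servers are at distance \(d\le2\). To
see this, suppose they occupy stations \(i\) and \(i+d\), and lower both
means to one. Divide the jobs into consecutive groups
\(p,\ldots,p+db\). In each group a chain may take \((i,p)\), followed by
either \((i+d,p)\) or the remaining \(db\) vertices of station \(i\). Thus
\[
 \lambda\ge1+\frac{\E(\xi_0-\xi_1-\cdots-\xi_{db})_+}{db+1},
\]
with independent copies \(\xi_j\) of \(\xi\). The last term is positive
and independent of \(\epsilon\), which contradicts \eqref{eq:good} for
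small \(\epsilon\). Every neighbor of a slow server is therefore fast or
ordinary, and no fast server is adjacent to two slow servers.

An \(A\)-server with an ordinary neighbor has coefficient at least
\(x+h_0\) in \eqref{eq:lower}, even at an end. An interior \(B\)-server
with an ordinary neighbor has coefficient at least \(h_2\). Either
would give \(\lambda\ge1+(h_0+2\eta/3)\epsilon^K\). Hence all neighbors
of \(A\)-servers and of interior \(B\)-servers are fast.

Let \(\alpha\) and \(\beta\) be the numbers of \(A\)-servers and
\(B\)-servers at the ends. Counting the required fast servers gives
\[
 (2k-\alpha)+2(2-\beta)\le2k,
 \qquad\text{that is,}\qquad \alpha+2\beta\ge4.
\]
Since \(\alpha+\beta\le2\), this forces \(\beta=2\).

There are finitely many orders and \(\lambda\) is continuous. The
conclusion therefore survives a small perturbation that makes all the
means distinct.
\end{proof}

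\subsection{Exponential service without buffers}
For \(a=b=1\), formula \eqref{eq:h} becomes
\[
 h(u,v)=u^2+v^2-\Bigl(\frac{uv}{u+v}\Bigr)^2,
\]
so \(h_0=1\), \(h_1=7/16\) and \(h_2=41/36\). For \(k=1\), the good order is
\[
 \bigl(1,\ \epsilon,\ldots,\epsilon,\ \tfrac\epsilon2,\
 1+\tfrac9{16}\epsilon^2,\ \tfrac\epsilon2,\
 \epsilon,\ldots,\epsilon,\ 1\bigr).
\]
As the two ordinary stretches grow, its cycle time becomes at most
\(1+\epsilon^2+o(\epsilon^2)\). Every order with the slowest server at an
end has cycle time at least \(1+\frac{41}{36}\epsilon^2-o(\epsilon^2)\).
The gain is small and the proof requires a long line. We have not
determined the shortest counterexample.

\section{When is a balanced line optimal?}\label{sec:bowl}
Now let the work be divisible, and minimize \(\lambda\) over
\(\Wc=\{w\in[0,\infty)^N:\sum_iw_i=N\}\). The balanced line is
\(w=(1,\ldots,1)\).

\begin{theorem}[Strictly more work at the ends]\label{thm:bowl}
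For all \(a,b,N\), there is exactly one minimizer \(w^*\in\Wc\), and
\(w_i^*=w^*_{N+1-i}\). Suppose that \(N\ge3\) and that either \(a=1\), or
\(b=1\) and \(a\) is an integer. Then
\[
 w_1^*>w_2^*,\qquad w_N^*>w_{N-1}^*.
\]
In particular, the balanced line is strictly suboptimal.
\end{theorem}

For \(N=3\) and \(N=4\), symmetry and these inequalities are the whole
bowl conjecture. For \(N=2\), symmetry makes the balanced line optimal.

\subsection{Uniqueness of the allocation}
Put \(J=(N-1)b+1\). By \eqref{eq:order}, two vertices whose job indices
differ by at least \(J\) are comparable. A \emph{block} consists of all
vertices in \(2J\) consecutive jobs. Each vertex in its two central
jobs is comparable with every vertex outside the block.

\begin{lemma}\label{lem:convex}
The cycle time is strictly convex on \(\Wc\).
\end{lemma}
\begin{proof}
Take distinct \(w,w'\in\Wc\). They are not proportional, so for some
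\(j<i\) the pairs \((w_i,w_j)\) and \((w'_i,w'_j)\) are linearly
independent. Write \(m_w(s,t)=\max\{w_is,w_jt\}\). For some \(s,t>0\) the
differences \(w_is-w_jt\) and \(w'_is-w'_jt\) have strictly opposite
signs. Hence there are \(\kappa>0\) and a nonempty open set
\(O\subset(0,\infty)^2\) on which
\[
 m_w+m_{w'}-m_{w+w'}\ge2\kappa.
\]

Divide the jobs into blocks. In a block with central jobs \(p,p+1\),
the vertices \((i,p)\) and \((j,p+1)\) are incomparable. Call the block
\emph{good} if \((\xi(i,p),\xi(j,p+1))\in O\) and its other variables
\(\xi\) sum to at most \(\kappa/(2N)\). This has a probability \(\pi>0\).

Let \(n\) be a multiple of \(2J\), and let \(C_n^0(z)\) be the largest
weight of a chain avoiding the good blocks when the means are \(z\).
Such a chain can be extended by either distinguished vertex of every
good block, and no chain contains both. For \(z\in\{w,w',w+w'\}\) it
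follows that
\[
 0\le C_n(z)-C_n^0(z)-\sum_{\text{good}}m_z\le\kappa R_n,
\]
where \(R_n\) counts the good blocks and each \(m_z\) is evaluated at the
distinguished pair of its block. The function \(C_n^0\) is subadditive
in \(z\). Therefore \(C_n(w)+C_n(w')-C_n(w+w')\ge\kappa R_n\), and
\[
 \lambda(w)+\lambda(w')-\lambda(w+w')\ge\kappa\pi/(2J)>0.
\]
Homogeneity gives strict midpoint convexity, which suffices for a
convex function.
\end{proof}

Continuity and the lemma give a unique minimizer. Its reversal is
also a minimizer, so it is symmetric.

\subsection{Exchanging the first two servers}
Let \(\widetilde w\) be \(w\) with its first two entries exchanged.

\begin{proposition}\label{prop:swap}
Suppose that \(a=1\) or \(b=1\). Fix \(w_3,\ldots,w_N\ge0\), not all zero,
and a compact interval \(I\subset(0,\infty)\). There is \(c>0\) such that
\[
 \lambda(\widetilde w)-\lambda(w)\ge c\,(w_1-w_2)
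\]
whenever \(w_1>w_2\) and both belong to \(I\).
\end{proposition}

\begin{proof}[Proof for \(a=1\)]
Omit the stations of mean zero, keeping the labels of the others.
Give station \(i\) a Poisson clock of rate \(1/w_i\), and let \(n_i\) count
its completed services. At a ring, the next service is completed if
all its predecessors in \eqref{eq:order} are complete. Thus the ring
replaces \(n_i\) by
\begin{equation}
 \min\Bigl\{n_i+1,\ \min_{l<i}n_l,\ B_i(n)\Bigr\},\qquad
 B_i(n)=\min_{l>i}[n_l+(l-i)b+1].                         \label{eq:update}
\end{equation}
An empty minimum is infinite. The counts are nonincreasing along the
line and satisfy \(n_i\le B_i(n)\). The update is monotone and commutes
with adding one integer to all counts.

Put \(\mu=1/w_1<\nu=1/w_2\). Let \(Q\) be an auxiliary stationary
\(M/M/1\) queue, with arrivals at clock 1 and potential services at
clock 2. Then \(\Pr(Q=0)=1-\mu/\nu\). A ring of clock 2 is \emph{used} if
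it finds \(Q>0\), and \emph{unused} otherwise. We need the following
form of Burke's theorem \cite{OY}: the used rings, and the union of
the arrivals with the unused rings, are independent Poisson processes
of rates \(\mu\) and \(\nu\).

Let \(X\) be the count vector of the line \(w\) driven by the original
clocks. Drive a second line, with counts \(Y\), by sending arrivals and
unused rings to station 1 and used rings to station 2. All later
stations share their clocks with the first line. Then \(Y\) has the law
of the line \(\widetilde w\).

We claim that every ring preserves the relations
\begin{equation}
 X_i\ge Y_i\quad(i\ge2),\qquad X_1\ge\min\{Y_1,Y_2+Q\},   \label{eq:inv}
\end{equation}
which hold initially. At a station \(i\ge3\) this follows from
monotonicity, since the update depends only on counts from station 2
onward. At an arrival, \(B_1(X)\ge B_1(Y)\), so the new \(X_1\) is at least
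\(\min\{Y_1+1,B_1(Y),Y_2+Q+1\}\), as required. At a used ring, \(Q\ge1\)
gives \(X_1\ge\min\{Y_1,Y_2+1\}\). The new \(X_2\) is therefore at least
the new \(Y_2\), while \(Y_2+Q\) does not increase. At an unused ring,
\(Y_2\) and \(Q=0\) are unchanged, and \(X_1\ge X_2\ge Y_2\). This proves
the claim. The same argument applies with \(Y+d\) in place of \(Y\), for
any integer \(d\).

We next give a sequence of rings that gains one job permanently. Let
\(V\) consist of \(Nb\) sweeps through the stations after 2, each in
increasing order. A sweep raises the last count whenever it is below
\(n_2\), and the difference between them is at most \(Nb\). Thus \(V\)
brings all later counts up to \(n_2\). Consider the word
\[
 W=(1\,2)^{Nb+1}\;V\;2\;V
\]
in the original clocks, started when \(Q=0\) and \eqref{eq:inv} holds.
Each pair \((1\,2)\) is an arrival followed by a used ring. The arrival
leaves \(X_1\ge X_2+1\). Since \(B_2(X)\le X_2+Nb\), the first \(Nb\) pairs
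bring \(X_2\) up to \(B_2(X)\). The last pair cannot change \(X_2\), and it
leaves \(X_1\ge X_2+1\) and \(Q=0\).

The first \(V\) now unblocks station 2. The isolated ring 2 is unused,
so it raises \(X_2\) and leaves \(Y_2\) unchanged. After the second \(V\),
every count of \(X\) is at least \(Y_2+1\). Hence \eqref{eq:inv} holds with
\(Y+1\) in place of \(Y\). Each further occurrence of \(W\) starting from
\(Q=0\) raises this shift by one more.

Let \(p_W\) be the probability that the rings in a unit time interval
spell exactly \(W\). This event is independent of \(Q\) at the start of
the interval. After \(t\) such intervals, the expected difference of the
last counts is at least \(t(1-\mu/\nu)p_W\). Counts are dominated by
Poisson variables, so dividing by \(t\) and taking limits gives
\[
 \frac1{\lambda(w)}-\frac1{\lambda(\widetilde w)}
 \ge\Bigl(1-\frac{w_2}{w_1}\Bigr)p_W.
\]
Both \(p_W\) and the cycle times are positive and continuous for
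\(w_1,w_2\in I\). The assertion follows.
\end{proof}

\begin{proof}[Proof for \(b=1\)]
Pair the vertices \((1,p+1)\) and \((2,p)\), for \(1\le p<n\). By
\eqref{eq:order} they are incomparable and have the same predecessors,
and every successor of the first is a successor of the second. Fix all
other service times. As a function of
\((s_1,s_2)=(S(1,p+1),S(2,p))\), the exit time \(C_n\) then has the form
\[
 f(s_1,s_2)=\max\{c_0,\,c_1+s_1,\,c_2+s_2\},\qquad c_1\le c_2.
\]
Thus \(f(s,t)\ge f(t,s)\) for \(s<t\). Let \(g\) be the joint density of
the pair when its means are \((w_1,w_2)\). Exchanging these two means
increases the conditional expectation of \(C_n\) by
\begin{equation}
 \iint_{0<s<t}[f(s,t)-f(t,s)]\,[g(t,s)-g(s,t)]\,ds\,dt.   \label{eq:lr}
\end{equation}
The integrand is nonnegative, because
\[
 g(t,s)/g(s,t)=\exp\{a(t-s)(w_2^{-1}-w_1^{-1})\}.
\]

Choose \(l\ge3\) with \(w_l>0\), and suppose \(J\le p\le n-J\). Consider the
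event that \(S(l,p)\ge4\) and that, apart from this vertex and the pair,
the service times in the block with central jobs \(p,p+1\) sum to at
most \(1/2\). A chain can contain both \((2,p)\) and \((l,p)\), whereas
\((1,p+1)\) is incomparable with each. On this event, for
\(s_1,s_2\le3\),
\[
 0\le f(s_1,s_2)-C^0-S(l,p)-s_2\le\tfrac12,
\]
where \(C^0\) is the largest weight of a chain avoiding the block.
Hence \(f(s,t)-f(t,s)\ge1/2\) for \(0<s<1\) and \(2<t<3\). The integral
\eqref{eq:lr} is then at least a positive constant times \(w_1-w_2\).

The probability of the event is bounded below, whichever of the other
pairs have already had their means exchanged. Exchange the pairs one
at a time. The two unpaired vertices \((1,1)\) and \((2,n)\) affect
\(\E C_n\) by a bounded amount. Dividing by \(n\) proves the assertion.
\end{proof}

\subsection{The inequality at the optimum}
We complete Theorem~\ref{thm:bowl}. If \(w_1^*=0\), then
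\((w_2^*,\ldots,w_N^*,0)\) is a different allocation with the same cycle
time, contrary to uniqueness. Hence \(w_1^*=w_N^*>0\). Since \(N\ge3\),
Proposition~\ref{prop:swap} applies and excludes \(w_1^*<w_2^*\).

Suppose that \(w_1^*=w_2^*\), and put
\[
 \phi(\delta)=\lambda(w_1^*+\delta,w_2^*-\delta,w_3^*,\ldots,w_N^*).
\]
For integer \(a\), the count differences and service phases at stations
of positive mean form a finite Markov chain. From any state one can
drain the later stations, finish the current job at station 1, and
drain again. This reaches the state with equal counts and no completed
phases, so the chain has a single closed class. Its stationary law,
and therefore its throughput, is a smooth function of the positive
rates.

Thus \(\phi\) is differentiable at zero, and optimality requires
\(\phi'(0)=0\). But Proposition~\ref{prop:swap} gives
\(\phi(-\delta)-\phi(\delta)\ge2c\delta\) for small \(\delta>0\), so
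\(\phi'(0)\le-c\). This contradiction proves \(w_1^*>w_2^*\). Symmetry
gives the inequality at the other end.

\section{Conclusion}
The ranks of the servers do not determine which of them belong at the
ends of a line. When fast neighbors are scarce, any prescribed number
of the slowest servers can be forced into the interior. When work is
divisible, an exponential line of three or more stations always
benefits from unbalancing, and its ends receive more than their
neighbors. The length of the shortest counterexample to the placement
rule remains unknown. The interior inequalities of the bowl
conjecture also remain open, as does the end inequality for Erlang
service of order at least two with positive buffers.

\end{document}
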